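\documentclass{amsart}
\usepackage{amssymb, hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\rs}{\widehat{\C}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\MMM}{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\gap}{\vspace{5pt}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}

\title{On the holomorphic realizability of critical orbit portraits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Thurston map with $k\geq 3$ critical values and a critical point of local degree at least $6k$ can be twisted into a rational map. In particular, its critical orbit portrait is holomorphically realizable, whatever the remaining branch data and the critical orbits may be.
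\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F:S^2\to S^2$ be an orientation-preserving branched covering of degree $d\geq 2$. Write $C(F)$ for its set of critical points, $V(F)$ for its set of critical values, and
\[ P(F):=\bigcup_{i\geq 0}F^i(V(F)) \]
for its postcritical set. When $P(F)$ is finite, $F$ is a {\em Thurston map}. Its {\em critical orbit portrait} is then the restriction of $F$ to $C(F)\cup P(F)$, together with the local degrees. Forgetting the dynamics leaves the {\em branch data}, one partition of $d$ for each critical value.

This article concerns the question of which portraits belong to rational maps. The topological version is not a dynamical problem: an abstract portrait belongs to a Thurston map exactly when its branch data belongs to a branched covering \cite[Prop. 2.9]{census}. The holomorphic version has further obstructions. Cordwell, Gilbertson, Nuechterlein, Pilgrim, and Pinella \cite{cgnpp} proved that an admissible portrait of $n$ fixed critical points is that of a rational map if and only if $n\leq d$, and they regarded the general problem as out of reach. It is posed again by Floyd, Kim, Koch, Parry, and Saenz \cite{fkkps}, who showed that all polynomial portraits are realized.

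The families that are well understood have special branch data. Besides polynomials, these are the critically fixed maps, whose classification was completed in \cite{hlushchanka, hp}; portraits of nearly Euclidean and of bicritical maps are studied in \cite{fpp, ss}. DeMarco, Koch, and McMullen \cite{dkm} realize any dynamics and any local degrees on the postcritical set, but they cannot prescribe the degree or the branch data.

We give a criterion that allows arbitrary dynamics, and asks of the branch data only that one of its entries be large. A {\em twist} of $F$ is a map $h\circ F$, where $h$ is an orientation-preserving homeomorphism fixing each point of $P(F)$. Twisting does not change the portrait. The main result is

\begin{theorem}
\label{thm:main}
Let $F$ be a Thurston map with $k\geq 3$ critical values. If some critical point of $F$ has local degree at least $6k$, then some twist of $F$ is conjugate to a rational map.
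\end{theorem}

The critical point need not be periodic or postcritical. The bound involves neither the degree nor the size of $P(F)$. Nothing is assumed about the monodromy, about relations among the critical orbits, or about which cycles contain critical points.

\begin{corollary}
\label{cor:portraits}
Suppose an abstract critical orbit portrait has $k\geq 3$ critical values and a point of local degree at least $6k$. Then it is realized by a rational map if and only if its branch data is realized by a branched covering.
\end{corollary}

For fixed $k$ this covers almost all realizable branch data: the proportion left out tends to zero faster than any power of $1/d$; see \S\ref{secn:examples}.

For short orbits the constant improves, and in one case we obtain the exact threshold.

\begin{theorem}
\label{thm:short}
Let $F$ be a Thurston map with $n$ postcritical points, and let $z$ be a critical point of local degree $e$. Some twist of $F$ is conjugate to a rational map in each of the following cases:
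\begin{enumerate}
\item[(a)] $F(z)=z$ and $e\geq n-1$;
\item[(b)] $\#V(F)\geq 3$ and $e\geq 2n-3$.
\end{enumerate}
\end{theorem}

The critically fixed maps of \cite{cgnpp} show that (a) is sharp for every $n\geq 4$. They also show that $6k$ cannot be lowered to $k-2$ in Theorem \ref{thm:main} or Corollary \ref{cor:portraits}, so the linear order is correct. Moreover, Theorem \ref{thm:main} becomes false if large local degree is replaced by large degree. These examples are in \S\ref{secn:examples}.

The proofs start from one rational map with the given branch data. Its construction uses no hypothesis on local degrees, and gives

\begin{theorem}
\label{thm:existence}
Every branched covering $S^2\to S^2$ of degree at least two is Hurwitz equivalent to a rational map $f$ with $P(f)=V(f)$.
\end{theorem}

We then change the portrait one point at a time. Releasing one postcritical point $v$ yields an algebraic curve of rational maps, on which we must solve an equation $v=x$ at a parameter where nothing degenerates. A critical point of large local degree forces $x$ and the other marked points to move much more slowly than $v$, so the equation has many solutions (\S\ref{secn:moving}). The danger is that all of them sit, with high multiplicity, at punctures of the curve. We exclude this by a rigidity statement at the boundary of moduli space, proved with Strebel differentials (\S\ref{secn:degenerate}).

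The use of Hurwitz spaces follows Koch \cite{koch}. Counting postcritically finite maps on a parameter curve by controlling its punctures was done for quadratic maps by Kiwi and Rees \cite{kr}. Other sources are named where they are used.

The general problem is not settled here. When all local degrees are below $6k$, nonrealizable portraits exist, and we do not classify them. We also do not know whether, for fixed $k$, they occur in arbitrarily large degree.

\section{Markings and their realizations}

Throughout, homeomorphisms preserve orientation, $F$ is a branched covering of degree $d\geq 2$, $V:=V(F)$, and $k:=\#V$. The set $P\supset V$ is finite, with $n:=\#P\geq 3$. By the Riemann-Hurwitz formula,
\begin{equation}
\label{eqn:RH}
\#F^{-1}(P)=(n-2)d+2>n.
\end{equation}

\subsection{Markings}
A {\em marking} of $P$ is an injection $X:P\to F^{-1}(P)$. Its {\em dynamics} is $\tau:=F\circ X:P\to P$. A {\em model} of $F$ is a pair of homeomorphisms $\phi,\psi:S^2\to\rs$ such that $f:=\phi\circ F\circ\psi^{-1}$ is rational; thus $f$ is Hurwitz equivalent to $F$. We say $X$ is {\em realized} if some model satisfies
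\[ \psi\circ X=\phi\quad\mbox{on } P. \]
In that case $f\circ\phi=\phi\circ\tau$ on $P$, so $P(f)\subset\phi(P)$. If $n=3$, every marking is realized, since $\psi$ may be postcomposed with a M\"obius transformation.

Suppose $F$ is a Thurston map, $P=P(F)$, and $X$ is the inclusion. If $X$ is realized, then $h:=\psi^{-1}\circ\phi$ fixes $P$ pointwise and $h\circ F=\psi^{-1}\circ f\circ\psi$. So Theorems \ref{thm:main} and \ref{thm:short} are statements about realizing markings.

\subsection{Hurwitz spaces}
\label{subsecn:hurwitz}
Fix a marking $X$ and three points $q_1,q_2,q_3\in P$. Normalize models so that both $\phi$ and $\psi\circ X$ send these points to $0,1,\infty$. Let $\HHH$ be the set of triples $(f,\ \phi|_P,\ \psi|_{F^{-1}(P)})$ coming from normalized models. Then $\HHH$ is a smooth irreducible quasiprojective variety of dimension $n-3$, and $\phi|_P$ defines a finite unramified covering from $\HHH$ to the moduli space $\MMM_{0,P}$; see \cite[\S 2]{koch}. The map $f$ and the points
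\[ y_q:=\phi(q),\qquad x_q:=\psi(X(q))\qquad (q\in P) \]
vary algebraically on $\HHH$, as do all points of $\psi(F^{-1}(P))$. The marking $X$ is realized if and only if the equations $x_q=y_q$, $q\in P$, have a common solution in $\HHH$.

\subsection{Extra marked points}
Points outside the postcritical set cause no difficulty.

\begin{lemma}
\label{lemma:extend}
Suppose $d\geq 4$, and let $X$ be a marking of $P$ whose dynamics $\tau$ has at most $d$ cycles. Suppose $V\subset P_0\subset P$, $\#P_0\geq 3$, $\tau(P_0)\subset P_0$, and $X|_{P_0}$ is realized. Then $X$ is realized.
\end{lemma}

\pf Let $\phi,\psi,f$ realize $X|_{P_0}$. An isotopy of $\phi$ relative to a set containing $V$ lifts to an isotopy of $\psi$ relative to the preimage of that set, with $f$ unchanged. We use this to enlarge $P_0$.

Let $q_1\mapsto\cdots\mapsto q_\ell\mapsto q_1$ be a cycle of $\tau$ outside $P_0$. Since $f$ is postcritically finite, all fixed points of its iterates are simple. So $f$ has $d+1$ fixed points, and for $\ell\geq 2$ it has at least $d^\ell-2d^{\ell/2}\geq \ell d$ points of exact period $\ell$. Hence it has an $\ell$-cycle $w_1,\ldots,w_\ell$ outside $\phi(P_0)$. Isotope $\phi$ so that $\phi(q_i)=w_i$. Now $\psi(X(q_i))$ and $w_i$ lie in the same unramified fiber $f^{-1}(w_{i+1})$. The monodromy is transitive, so pushing $w_{i+1}$ around a suitable loop makes them equal. This does not move the fibers over $\phi(P_0)$ or over the other $w_j$. So the cycle may be added to $P_0$.

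Once all cycles have been added, either $P_0=P$ or there is $q\notin P_0$ with $\tau(q)\in P_0$. As $X$ is injective, $\psi(X(q))\notin\psi(X(P_0))=\phi(P_0)$. Isotope $\phi$ relative to $P_0$ until $\phi(q)=\psi(X(q))$, add $q$ to $P_0$, and repeat.
\qed

\section{From stars to rational maps}
\label{secn:stars}

In this section $n\geq 4$. We use Thurston's theorem \cite{dh} in its marked form \cite{bct}: if $G$ is a Thurston map whose orbifold is not $(2,2,2,2)$, if $P\supset P(G)$ is finite and forward invariant, and if no multicurve in $S^2\setminus P$ has Thurston matrix of spectral radius at least $1$, then $G$ is combinatorially equivalent relative to $P$ to a rational map.

\subsection{Lifting a star}
Let $o'$ be a critical point and $o:=F(o')$. A {\em star} at $o$ consists of arcs $\ell_1,\ldots,\ell_{n-1}$, disjoint except at $o$ and numbered in cyclic order, which join $o$ to the other points of $P$. Around $o'$, the lifts of these arcs repeat this cyclic order at least twice. Take $n$ consecutive lifts, lying over $\ell_1,\ell_2,\ldots,\ell_{n-1},\ell_1$. Discard the one over $\ell_{n-1}$, and name the others, in order,
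\[ \ell'_2,\ \ell'_3,\ \ldots,\ \ell'_{n-1},\ \ell'_1. \]
Thus $F(\ell_i')=\ell_{i^-}$, where $i^-:=\max(i-1,1)$. Call the choice {\em good} if $\ell'_1$ and $\ell'_2$ end at different points. In that case all the $\ell_i'$ end at different points, and there is a homeomorphism $\theta$ of $S^2$ with $\theta(\ell_i)=\ell'_i$ for all $i$.

\begin{lemma}
\label{lemma:star}
For a good choice, the marking $\theta|_P$ is realized.
\end{lemma}

The proof counts intersections of arcs with obstructions, as in Pilgrim and Tan \cite{pt}. Invariant stars are used for polynomials in \cite{fkkps}.
\gap

\pf The Thurston map $G:=F\circ\theta$ has the fixed critical point $o$, and maps $\ell_i$ homeomorphically onto $\ell_{i^-}$. If $\phi\circ G\circ\psi_0^{-1}$ is rational and $\psi_0=\phi$ on $P$, then $(\phi,\psi_0\circ\theta^{-1})$ realizes $\theta|_P$. So it suffices to show that $G$ has no obstruction relative to $P$.

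Otherwise there is a multicurve $\Gamma$ whose Thurston matrix $M$ is irreducible, of spectral radius at least $1$. Let $N_{\gamma'\gamma}\geq M_{\gamma'\gamma}$ be the number of components of $G^{-1}(\gamma)$ homotopic to $\gamma'$. Put the curves in minimal position with the star, and let $I_i(\gamma):=\#(\gamma\cap\ell_i)$. Then
\begin{equation}
\label{eqn:intersect}
\sum_{\gamma'\in\Gamma}I_i(\gamma')N_{\gamma'\gamma}\leq I_{i^-}(\gamma).
\end{equation}
In particular, if $I_i$ vanishes on $\Gamma$, so does $I_{i+1}$. Every curve of $\Gamma$ meets the star, so $I_1\neq 0$. By (\ref{eqn:intersect}) with $i=1$ and the Perron-Frobenius theorem, $N$ has spectral radius at most $1$, and therefore $N=M$.

So whenever a component of $G^{-1}(\gamma)$ is homotopic to a curve $\gamma'\in\Gamma$, it maps by degree one. It then meets $G^{-1}(\ell_1)\supset\ell_1\cup\ell_2$ in exactly $I_1(\gamma)$ points, whence $I_1(\gamma')+I_2(\gamma')\leq I_1(\gamma)$. Each curve of $\Gamma$ lies on a cycle of such pairs. Summing around the cycles gives $I_2=0$, and so $I_i=0$ for all $i\geq 2$. But the complement of $\ell_2\cup\cdots\cup\ell_{n-1}$ is a disk containing a single point of $P$, and it carries no essential nonperipheral curve.
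\qed

\subsection{Choosing the star and proof of Theorem \ref{thm:existence}}
We will need to prescribe one value of the marking.

\begin{proposition}
\label{prop:start}
Let $b\in P$ and $\xi\in F^{-1}(P)$. Suppose that $k\geq 3$, or that $\xi$ is a critical point with $F(\xi)=b$. Then some realized marking sends $b$ to $\xi$.
\end{proposition}

\pf Let $o'$ and $o$ be as above. Let $\alpha$ be an arc from $o$ to another point of $P$, with interior avoiding $P$, and let $\alpha'$ be a lift starting at $o'$. We may extend $\alpha$ to a star with its endpoints in any cyclic order we like. There are two cases.

(A) {\em No other lift of $\alpha$ at $o'$ has the same endpoint as $\alpha'$.} Then any choice with $\alpha=\ell_1$ and $\alpha'\in\{\ell'_1,\ell'_2\}$ is good.

(B) {\em Another lift $\alpha''$ at $o'$ has the same endpoint.} Then any choice with $\alpha=\ell_2$ and $\alpha'=\ell'_3$ is good. Indeed, $\ell'_2$ and $\ell'_1$ leave $o'$ on opposite sides of the Jordan curve $\alpha'\cup\alpha''$, and do not meet it again.

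So good choices exist at every critical point. If $\xi$ is critical and $F(\xi)=b$, we take $o'=\xi$.

Otherwise $k\geq 3$; put $c:=F(\xi)$. Join a basepoint to the points $q\in P$ by disjoint arcs, and let $\sigma_q$ be the corresponding monodromy permutations. Their product, in a suitable order, is the identity. The point $\xi$ corresponds to a cycle $O$ of $\sigma_c$. We claim that some $\sigma_o$ with $o\notin\{b,c\}$ moves an element of $O$. If not, $O$ is invariant under every $\sigma_q$ with $q\neq b$, hence also under $\sigma_b$. Then $O$ is the whole fiber and $V\subset\{b,c\}$, which is false.

Let $\alpha$ run from $o$ to $c$ through the basepoint. Its lift $\alpha'$ through the moved element of $O$ joins a critical point $o'$ to $\xi$. In case (A), take $\alpha'=\ell'_1$ if $b=c$; if $b\neq c$, take $\alpha'=\ell'_2$ and let $\ell_2$ end at $b$. In case (B) the point $\xi$ is critical, so $b\neq c$, and we let $\ell_3$ end at $b$. In all cases $\theta(b)=\xi$.
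\qed
\gap

\noindent{\bf Proof of Theorem \ref{thm:existence}.} If $k=2$, take $w\mapsto w^d$. If $k\geq 3$, take $P=V$. A realized marking exists by (\ref{eqn:RH}) when $k=3$, and by Proposition \ref{prop:start} when $k\geq 4$. \qed

\section{Degenerating families}
\label{secn:degenerate}

The next result says that the equations $x_q=y_q$ cannot be solved asymptotically at the boundary of moduli space.

\begin{proposition}
\label{prop:noescape}
Suppose $F$ has a point of local degree at least $3$. Consider a holomorphic map from a punctured disk $\{0<|t|<t_0\}$ to $\HHH$ whose coordinates are meromorphic at $t=0$. Assume that for every ordered quadruple in $P$, the cross-ratio of the $x_q(t)$ divided by that of the $y_q(t)$ tends to $1$ as $t\to 0$. Then $(y_q(t))_{q\in P}$ converges in $\MMM_{0,P}$, and $X$ is realized.
\end{proposition}

To leading order, a degeneration of this kind is a Thurston obstruction with eigenvalue $1$; compare \cite{ramadas:tropical}. Such obstructions do occur. The contradiction comes from the constant term in the Gr\"otzsch inequality used in \cite{dh}.

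\subsection{Trees of spheres}
We recall standard facts about stable curves and admissible covers \cite{hm}. For their use in Thurston's theory see \cite{selinger, ramadas:tropical}.

A set of at least three distinct points of $\rs$, meromorphic in $t$, has a {\em stable limit}, which is a tree of spheres. Each triple of the points defines a coordinate $\zeta_t$ sending it to $0,1,\infty$. Two triples define the same component when the change of coordinates converges to a M\"obius transformation. The {\em special points} of a component are the limits of the given points in such a coordinate; each is a marked point or a branch of a node. At a node $\gamma$ one can choose triples whose coordinates $\zeta,\zeta^*$ vanish at the two branches and satisfy
\[ \zeta\zeta^*=\kappa_\gamma(t), \]
where $\kappa_\gamma$ is a cross-ratio tending to $0$.

Suppose we are given simply connected domains (``disks'') about the two branches of $\gamma$, with conformal radii $r,r^*$ in these coordinates. Define the {\em length} of $\gamma$ relative to these disks by
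\[ L_\gamma:=\log\frac{rr^*}{|\kappa_\gamma(t)|}. \]
Up to $o(1)$, it does not depend on the coordinates.

Let $\Sigma$ be the stable limit of the points $y_q$, and $\widetilde\Sigma$ that of all their preimages. The maps $f_t$ converge to an admissible cover $g:\widetilde\Sigma\to\Sigma$. It sends each component onto a component by a rational map which is unramified off the special points, and the degrees over each component add up to $d$. The preimages of the nodes are exactly the nodes, and local degrees at marked points are those of $f_t$. At a node $\nu$, both branches have the same local degree $d_\nu$, and in suitable local coordinates the family is $(\zeta,\zeta^*)\mapsto(\zeta^{d_\nu},\zeta^{*d_\nu})$. Consequently, if the disks at $g(\nu)$ contain no other special points, and the disks at $\nu$ are components of their preimages, then
\begin{equation}
\label{eqn:cover}
L_\nu=L_{g(\nu)}/d_\nu+o(1).
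\end{equation}

The hypothesis of Proposition \ref{prop:noescape} identifies the stable limit of the points $x_q$ with $\Sigma$, and this identification preserves lengths up to $o(1)$. Since the $x_q$ are among the preimages of the $y_q$, each component of $\Sigma$ is thereby also a component of $\widetilde\Sigma$, possibly with more special points. Each node $\gamma$ of $\Sigma$ corresponds to a {\em chain} of nodes $\nu_1,\ldots,\nu_m$ of $\widetilde\Sigma$, separated by $m-1$ {\em intermediate} components.

Each intermediate component has a coordinate $\eta$, a rescaling of $\zeta$, in which its two chain nodes are $0$ and $\infty$. With these coordinates $\kappa_\gamma=\prod_i\kappa_{\nu_i}$. Choose disks at all branches of the $\nu_i$. Let $r_i,r_i^*$ be the conformal radii, in $\eta$ and $1/\eta$, of the two disks on the $i$th intermediate component. Then
\begin{equation}
\label{eqn:chain}
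L_\gamma=\sum_{i=1}^m L_{\nu_i}+\sum_{i=1}^{m-1}\log\frac{1}{r_ir_i^*}+o(1).
\end{equation}

\subsection{Extremal disks}
We need two classical facts; see \cite[\S 23]{strebel}.

(E1) Disjoint disks about $0$ and $\infty$ satisfy $rr^*\leq 1$. Equality holds only for the two sides of a circle $|\eta|=\mbox{const}$.

(E2) Let a sphere have at least three special points, and give positive weights $u_j$ to a nonempty subset of them. Consider systems of disjoint disks about the weighted points, containing no other special points. Exactly one system maximizes $\sum_j u_j\log r_j$, and its union is dense. There is a meromorphic quadratic differential $Q$ which on each extremal disk is a negative multiple of $(dw/w)^2$, where $w$ is the uniformizing coordinate. It has at most simple poles at the unweighted special points, and no poles off the special points.

\subsection{Proof of Proposition \ref{prop:noescape}}
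It suffices to show that $\Sigma$ has no nodes. For then, as $\HHH\to\MMM_{0,P}$ is a finite covering, the family converges in $\HHH$, and $x_q=y_q$ for all $q$ at the limit. So suppose there are nodes.
\gap

\noindent{\bf Step 1: weights.} For nodes $\gamma,\gamma'$ of $\Sigma$, let $M_{\gamma\gamma'}$ be the sum of $1/d_\nu$ over the nodes $\nu$ in the chain of $\gamma$ with $g(\nu)=\gamma'$. Let $w_\gamma:=\ord_{t=0}\kappa_\gamma>0$. The leading terms of (\ref{eqn:cover}) and (\ref{eqn:chain}) give $Mw=w$. Hence $(M_{\gamma\gamma'}w_{\gamma'}/w_\gamma)$ is a stochastic matrix.

Call a node {\em recurrent} if it is a recurrent state of this Markov chain. Dividing a suitable stationary distribution by $w$, we get a row vector $u\geq 0$ with $uM=u$ which is positive exactly at the recurrent nodes. All nodes in the chain of a recurrent node map to recurrent nodes. Call a component of $\Sigma$ {\em active} if it contains a recurrent node.
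\gap

\noindent{\bf Step 2: the extremal disks are invariant.} On each active component $S$, take the extremal disks and the differential $Q_S$ given by (E2) for the weights $u_\gamma$. Let $L_\gamma$ denote the resulting lengths of the recurrent nodes.

Pull these disks back by $g$ to all nodes in the chains of recurrent nodes. On each component of $\widetilde\Sigma$ the new disks are disjoint, and contain no special points other than their centers. In particular, we get a competing system on each active $S$. Let $L'_\gamma$ be the lengths relative to the competing systems. By (\ref{eqn:cover}), (\ref{eqn:chain}), and $uM=u$,
\[ \sum_\gamma u_\gamma L'_\gamma=\sum_\gamma u_\gamma L_\gamma+\Delta+o(1), \]
where $\Delta$ is a combination, with positive coefficients, of the terms $\log(1/r_ir_i^*)$. Each of these terms is nonnegative by (E1). On the other hand, $\sum u_\gamma(L'_\gamma-L_\gamma)$ is independent of $t$, and is nonpositive by (E2). So equality holds in every application of (E1) and (E2). We conclude:
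\begin{enumerate}
\item[(i)] On an active component $S$, the new disks are the extremal ones. Hence $g^*Q_{g(S)}$ is a positive multiple of $Q_S$. Comparing double poles, every point of $S$ that maps to a recurrent node is itself a recurrent node of $\Sigma$.
\item[(ii)] On an intermediate component $T$ in the chain of a recurrent node, $g^*Q_{g(T)}$ is a nonzero multiple of $(d\eta/\eta)^2$.
\end{enumerate}

\noindent{\bf Step 3: every node is recurrent.} Recall that
\begin{equation}
\label{eqn:order}
\ord_\omega(g^*Q)+2=\deg(g,\omega)\,\big(\ord_{g(\omega)}Q+2\big).
\end{equation}
Suppose an active component $S$ contains a branch $\omega$ of a nonrecurrent node. Then $g(\omega)$ is a branch of a node on the active component $g(S)$, and this node is nonrecurrent by (i). Iterating, we reach a periodic cycle of such branches. Along the cycle $\ord Q+2\geq 1$, so (i) and (\ref{eqn:order}) force all its local degrees to be $1$.

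For consecutive nodes $\gamma,\gamma'$ of the cycle, the equation $Mw=w$ now gives $w_\gamma\geq w_{\gamma'}$, with equality only if the chain of $\gamma$ is a single node. Going around the cycle, equality holds throughout. So these nodes form a closed cycle of the Markov chain and are recurrent, a contradiction.

Thus all nodes on active components are recurrent. Since $\Sigma$ is connected, all nodes are recurrent and all components are active.
\gap

\noindent{\bf Step 4: counting zeros.} Every node of $\widetilde\Sigma$ now maps to a double pole of $Q:=(Q_S)_S$. By (i) and (ii), a node of $\widetilde\Sigma$ lying on a component of $\Sigma$, or on an intermediate component, belongs to a chain. As $\widetilde\Sigma$ is connected, it has no other components. So $g^*Q$ on $\widetilde\Sigma$ has the same zeros, with the same orders, as $Q$ on $\Sigma$.

Let $N$ be the sum of $\ord Q+2$ over the zeros of $Q$. By (\ref{eqn:order}), the preimages of these zeros alone contribute $dN$ to the corresponding sum for $g^*Q$. Hence $N\geq dN$, so $N=0$, and $g^*Q$ has no zeros. But by (\ref{eqn:order}), a marked point of local degree at least $3$ is a zero of $g^*Q$.
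\qed

\section{Moving one marked point}
\label{secn:moving}

\subsection{The parameter curve}
\label{subsecn:curve}
In this section $n\geq 4$, and $z$ is a critical point of $F$ of local degree $e\geq 3$, with $b:=F(z)$. We suppose that
\begin{quote}
$(*)$\quad $X$ is a marking which is {\em not} realized, but which agrees with a realized marking except at a single point $p\in P$.
\end{quote}
We derive two inequalities. In \S\S\ref{secn:short}--\ref{secn:long} they will contradict each other.

Form $\HHH$ using three points of $P\setminus\{p\}$. The conditions $x_q=y_q$ for $q\neq p$ amount to $n-4$ equations on a variety of dimension $n-3$, and by $(*)$ they have a solution. So they hold along an irreducible algebraic curve in $\HHH$. Let $C$ be its smooth projective model and $K$ its function field. We regard $f$ as a rational map over $K$, and regard $z$, $b$, and the elements of $V$ as points of $\IP^1(K)$. Put
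\[ A:=\{y_q: q\neq p\},\qquad v:=y_p,\qquad x:=x_p. \]
Then $\#A=n-1$ and $v,x\notin A$. Also $v\neq x$, since $X$ is not realized. The dynamics is given by $f(y_q)=y_{\tau(q)}$ for $q\neq p$, and $f(x)=y_{\tau(p)}$.

\subsection{Heights}
For $s\in C$ let $|\cdot|_s:=\exp(-\ord_s(\cdot))$. The product formula reads $\sum_s\log|u|_s=0$ for $u\in K^\times$.

Fix a set $W$ with $V\subset W\subset A\cup\{v\}$ and $\#W\geq 3$. Let $Z:=f^{-1}(W)\setminus\{z\}$. Conjugate by a M\"obius transformation over $K$ so that $z=\infty$ and $0\in Z$. Define
\[ \rho_s:=\diam_s Z,\qquad \varepsilon:=\sum_s\log\rho_s,\qquad \|u\|_s:=\max(|u|_s,\rho_s). \]
The product formula gives $\varepsilon\geq 0$. The chordal ultrametric on $\IP^1(K)$ at scale $\rho_s$ is
\[ [u,u']_s:=\frac{\rho_s|u-u'|_s}{\|u\|_s\|u'\|_s},\qquad [u,\infty]_s:=\frac{\rho_s}{\|u\|_s}. \]
It takes values in $[0,1]$, and the absolute value of a cross-ratio is the corresponding quotient of chordal distances. Define the {\em height} by
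\[ H(u):=\sum_s\log\|u\|_s-\frac{\varepsilon}{2}\quad(u\in K),\qquad H(\infty):=-\frac{\varepsilon}{2}. \]
Thus $H=\varepsilon/2$ on $Z$. For distinct $u,u'\in\IP^1(K)$, the product formula gives
\begin{equation}
\label{eqn:pair}
-\sum_s\log[u,u']_s=H(u)+H(u').
\end{equation}
We note that
\begin{equation}
\label{eqn:positive}
H(y_q)>0\quad\mbox{for some } q\in P.
\end{equation}
Otherwise, by (\ref{eqn:pair}), all distances between the $y_q$ equal $1$ at every $s$. Their cross-ratios then have no zeros or poles and are constant. This is impossible, because $\HHH\to\MMM_{0,P}$ is finite.

\subsection{The free point has small height}

\begin{lemma}
\label{lemma:count}
$\displaystyle H(v)\leq (n-2)H(x)+\sum_{a\in A}H(a).$
\end{lemma}

\pf Suppose that at some $s\in C$ we have $[v,x]_s<[x,a]_s$ for all $a\in A$. For distinct $a,a'\in A$, the ultrametric inequality gives $[v,a']_s=[x,a']_s$ and
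\[ \left|\frac{(v-a)(x-a')}{(x-a)(v-a')}-1\right|_s=\frac{[v,x]_s\,[a,a']_s}{[x,a]_s\,[x,a']_s}\leq\frac{[v,x]_s}{\min([x,a]_s,[x,a']_s)}<1. \]
A cross-ratio of the $y_q$ divided by the same cross-ratio of the $x_q$ is either $1$ or a quotient of the displayed form. So Proposition \ref{prop:noescape} applies near $s$, and $X$ is realized, contrary to $(*)$.

Therefore $[v,x]_s\geq\prod_{a\in A}[x,a]_s$ for every $s$. Take logarithms, sum over $s$, and apply (\ref{eqn:pair}).
\qed

\subsection{Taking preimages contracts heights}
The next lemma is an elementary form, on a curve, of the comparison of cotangent classes that Ramadas \cite{ramadas:degrees} uses to bound dynamical degrees.

\begin{lemma}
\label{lemma:koebe}
Let $W'\supset W$ be a finite subset of $\IP^1(K)$, and let $u\in K$ satisfy $f(u)\in W'$. Then
\[ e\Big(H(u)+\frac{\varepsilon}{2}\Big)\leq\sum_{w\in W'\setminus\{b\}}H(w)+(\#W'-3)H(b). \]
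\end{lemma}

\pf Let $\iota(w):=w$ if $b=\infty$, and $\iota(w):=1/(w-b)$ otherwise. Put $E:=\iota(W'\setminus\{b\})$. Near $\infty$ we have $\iota(f(w))\sim\alpha w^e$ with $\alpha\in K^\times$.

Specialize to a general complex point of $C$. Let $R:=\diam E$ and $w_0\in E$. The region $\{|w-w_0|>R\}$ contains no critical value of $\iota\circ f$ except $\infty$. Let $U$ be the component of its preimage containing $\infty$. Then $((\iota\circ f-w_0)/\alpha)^{1/e}$ maps $U$ conformally onto the exterior of a disk of radius $(R/|\alpha|)^{1/e}$, and is tangent to the identity at $\infty$. By Koebe's theorem, $\C\setminus U$ has diameter at most $4(R/|\alpha|)^{1/e}$. This set contains $Z\cup\{u\}$. Letting the parameter tend to $s$ and comparing orders, we obtain
\[ |\alpha|_s\,\|u\|_s^e\leq\diam_s E. \]

For $w,w'\in W'\setminus\{b\}$, direct computation gives
\[ |\iota(w)-\iota(w')|_s=\beta_s\,\frac{[w,w']_s}{[w,b]_s\,[w',b]_s}, \]
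where $\beta_s=\rho_s$ if $b=\infty$, and $\beta_s=\rho_s/\|b\|_s^2$ otherwise. In both cases $\sum_s\log\beta_s=-2H(b)$. By the ultrametric inequality,
\[ \diam_s E\leq\beta_s\prod_{w\in W'\setminus\{b\}}[w,b]_s^{-1}. \]
Combine the two estimates, take logarithms, and sum over $s$. The term $\alpha$ drops out by the product formula, and (\ref{eqn:pair}) gives the claim.
\qed

\section{Proof of Theorem \ref{thm:short}}
\label{secn:short}

A Thurston map with two postcritical points has a twist conjugate to $w\mapsto w^{\pm d}$. So Theorem \ref{thm:short} is contained in the following statement about markings.

\begin{proposition}
\label{prop:short}
Let $z$ be a critical point of $F$ of local degree $e$, let $b:=F(z)$, and let $X$ be a marking of $P$. Then $X$ is realized if either
\begin{enumerate}
\item[(a)] $X(b)=z$ and $e\geq n-1$, or
\item[(b)] $k\geq 3$ and $e\geq 2n-3$.
\end{enumerate}
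\end{proposition}

\pf We may assume $n\geq 4$, so $e\geq 3$. Consider all markings that take the same value at $b$ as $X$. One of them is realized, by Proposition \ref{prop:start}. Any two are connected by a sequence of such markings in which one value changes at a time, since by (\ref{eqn:RH}) there is always an unused point of $F^{-1}(P)$. So if the proposition fails, we may assume that $(*)$ holds with $p\neq b$.

Take $W=A\cup\{v\}$. Then $A\cup\{x\}\subset Z\cup\{\infty\}$, so $H\leq\varepsilon/2$ on $A\cup\{x\}$. Apply Lemma \ref{lemma:koebe} with $W'=W$ and $u\in Z$, and apply Lemma \ref{lemma:count}.

In case (b), since $b\in A$, they give
\[ e\varepsilon\leq H(v)+(2n-5)\frac{\varepsilon}{2},\qquad H(v)\leq(2n-3)\frac{\varepsilon}{2}. \]
Hence $e\varepsilon\leq(2n-4)\varepsilon$.

In case (a) we have $b=z=\infty$ in $\IP^1(K)$, so $H(b)=-\varepsilon/2$. The two lemmas now give
\[ e\varepsilon\leq H(v)+\frac{\varepsilon}{2},\qquad H(v)\leq(2n-5)\frac{\varepsilon}{2}. \]
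Hence $e\varepsilon\leq(n-2)\varepsilon$.

In both cases $\varepsilon=0$. Then $H\leq 0$ on $A\cup\{v\}$, contradicting (\ref{eqn:positive}).
\qed

\section{Proof of Theorem \ref{thm:main}}
\label{secn:long}

Assume $k\geq 3$, and let $z$ have local degree $e\geq 6k$. To remove the dependence on $n$, we release a point in the middle of a long orbit. The contraction of Lemma \ref{lemma:koebe} then compounds along the orbit.

Call a marking {\em reduced} if every point of $P$ lies in the forward $\tau$-orbit of $V$. The marking of a Thurston map by its postcritical set is reduced. We show that every reduced marking, of every set $P\supset V$, is realized. The proof is by induction on
\[ \#\{q\in P:\tau(q)\notin V\}. \]

The {\em depth} of $q\in P$ is the least $i\geq 0$ with $q\in\tau^i(V)$. Let $m$ be the largest depth, so that $n\leq(m+1)k$. If $m\leq 2$, then $2n-3<6k$, and Proposition \ref{prop:short}(b) applies. This includes the base of the induction.

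Suppose $m\geq 3$ and $X$ is not realized. Choose an orbit segment $p_0\mapsto p_1\mapsto\cdots\mapsto p_m$ in which $p_i$ has depth $i$. Put
\[ j:=\lceil m/2\rceil,\qquad p:=p_j. \]
Then $2\leq j<m$ and $n\leq(2j+1)k$.
\gap

\noindent{\bf Step 1: a neighboring marking is realized.} Each point of $P\setminus V$ has a $\tau$-preimage, so at most $k$ points of $P$ map into $V$. Since $\#F^{-1}(V)>k$, there is a point $\xi\in F^{-1}(V)\setminus X(P)$. Let $X_0$ agree with $X$ except that $X_0(p)=\xi$. Let $\tau_0$ be its dynamics, and let $P_0$ be the forward $\tau_0$-orbit of $V$.

The marking $X_0|_{P_0}$ is reduced. Since $\tau(p)\notin V$ while $\tau_0(p)\in V$, it is realized by the inductive hypothesis. Every point of $P$ lies in the $\tau_0$-orbit of $V\cup\{p_{j+1}\}$, so $\tau_0$ has at most $k+1\leq d$ cycles. By Lemma \ref{lemma:extend}, $X_0$ is realized. Thus $(*)$ holds. We use the notation of \S\ref{secn:moving}, this time with $W=V$.
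\gap

\noindent{\bf Step 2: hitting times.} For $u\in A\cup\{x\}$, let $\delta(u)$ be the least $i\geq 1$ with $f^i(u)=v$, or $\infty$ if there is none. Since $p$ has depth $j$, we have $\delta\geq j$ on $V$. If $\delta(x)$ is finite, it is the period of $p$. The points $p_j,\ldots,p_m$ are distinct, so in any case $\delta(x)\geq m-j+1\geq j$.

A given finite value of $\delta$ is taken by at most one periodic point of $\tau$, and by at most one nonperiodic point on each of the $k$ critical orbits. Hence
\begin{equation}
\label{eqn:levels}
\sum_{a\in A}e^{-\delta(a)}\leq\frac{k+1}{e-1}.
\end{equation}
(Here and below, $e$ is still the local degree.)
\gap

\noindent{\bf Step 3: heights along orbits.} Write $H^+:=\max(H,0)$, and set
\[ T:=H^+(v),\qquad \mu:=\max_{w\in V}H^+(w),\qquad c:=\frac{2k-3}{e-1}\,\mu\leq\frac{\mu}{2}. \]
Let $u\in A\cup\{x\}$. Lemma \ref{lemma:koebe}, with $W'=V\cup\{f(u)\}$, gives
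\[ eH^+(u)\leq H^+(f(u))+(2k-3)\mu; \]
for $u=\infty$ this holds trivially. Equivalently, $e(H^+(u)-c)\leq H^+(f(u))-c$. The forward orbit of $u$ stays in the finite set $A$ until it reaches $v$. Iterating, we get
\begin{equation}
\label{eqn:decay}
H^+(u)\leq c+Te^{-\delta(u)}.
\end{equation}
Applied on $V$, this gives $\mu\leq\mu/2+Te^{-j}$. So $c\leq Te^{-j}$.
\gap

\noindent{\bf Step 4: conclusion.} Insert (\ref{eqn:decay}) and (\ref{eqn:levels}) into Lemma \ref{lemma:count}:
\[ T\leq(n-2)(c+Te^{-j})+(n-1)c+\frac{k+1}{e-1}\,T\leq\Big(\frac{3n}{e^j}+\frac{k+1}{e-1}\Big)T. \]
Since $j\geq 2$, $k\geq 3$, and $e\geq 6k$,
\[ \frac{3n}{e^j}+\frac{k+1}{e-1}\leq\frac{3(2j+1)k}{(6k)^j}+\frac{k+1}{6k-1}\leq\frac{5}{36}+\frac{4}{17}<1. \]
Therefore $T=0$ and $c=0$. By (\ref{eqn:decay}), $H\leq 0$ on $A\cup\{v\}$. This contradicts (\ref{eqn:positive}), and Theorem \ref{thm:main} is proved.
\qed
\gap

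Corollary \ref{cor:portraits} follows. A portrait with realizable branch data is the portrait of a Thurston map \cite[Prop. 2.9]{census}, and twisting preserves it.

\section{Examples}
\label{secn:examples}

\subsection*{Critically fixed maps}
Let $n\geq 4$. Take the disjoint union of a single edge and a star with $n-3$ edges. Blowing up each edge, as in \cite{pt, cgnpp}, produces a Thurston map of degree $d=n-1$ with $n$ critical points, all fixed. The center of the star has local degree $n-2$.

Since $n>d$, no rational map has this portrait \cite[Theorem 1]{cgnpp}: all $d+1$ fixed points would have multiplier zero, contradicting the holomorphic fixed point formula. So Theorem \ref{thm:short}(a) is sharp. As $k=n$ here, local degree $k-2$ does not suffice in Theorem \ref{thm:main} or Corollary \ref{cor:portraits}.

\subsection*{Large degree does not suffice}
Let $G$ be the cubic map given by the preceding example with $n=4$. Identify $S^2$ with the quotient of a torus by $w\mapsto -w$, so that $P:=P(G)$ is the set of four branch points. For odd $N\geq 3$, let $L$ be the Latt\`es map induced by multiplication by $N$. It fixes $P$ pointwise and is unramified there. So $F:=L\circ G$ has degree $3N^2$, satisfies $V(F)=P(F)=P$, and has all local degrees at most $2$.

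Each pure mapping class of $(S^2,P)$ has a linear representative $h$, which commutes with $L$. Thus $h\circ F=L\circ h\circ G$. The pullback map of $L$ on Teichm\"uller space is the identity, so $h\circ F$ has the same pullback map as $h\circ G$. The latter has no fixed point. Hence no twist of $F$ is equivalent to a rational map. This example concerns twists only; it does not show that the portrait of $F$ is nonrealizable.

\subsection*{Almost all branch data}
Fix $k\geq 3$. At most $(d+1)^{6k^2}$ branch data of degree $d$ with $k$ critical values have all their parts less than $6k$.

On the other hand, any nontrivial partition of $d$ with at least $k-1$ parts can be completed to polynomial branch data with $k$ critical values, and polynomial branch data is always realizable \cite[Prop. 5.2]{eks}. The number of such partitions grows faster than any power of $d$.

So the proportion of realizable branch data not covered by Corollary \ref{cor:portraits} decays faster than any power of $1/d$. For each of the other realizable branch data, {\em every} critical orbit portrait lying over it is the portrait of a rational map.

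\end{document}
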